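# Spectral multipliers as quotients of lengths: a short proof of the González-Pérez–Junge–Parcet theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hörmander–Mikhlin theorem "via Sobolev dimension" for group von Neumann algebras. Taylor's formula shows that a Hörmander symbol is a linear combination of bounded quotients of conditionally negative lengths. M. Riesz's argument for the conjugate function shows that every such quotient is a completely bounded $L_p$-multiplier. The proof uses no square functions or maximal inequalities, and it does not need the Hardy–Littlewood hypothesis of the original theorem.

## 1. The theorem

Let $G$ be a unimodular locally compact group with Haar measure $\mu$. Let $\mathcal M$ be its von Neumann algebra and $\tau$ the Plancherel trace, so that $\|\lambda(f)\|_2=\|f\|_2$. For bounded $f$ put $T_f\lambda(a)=\lambda(fa)$. We write
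$$N_p(f)=\sup_n\|\mathrm{id}\otimes T_f\|_{\mathcal B(L_p(\mathbb M_n\otimes\mathcal M))}$$
for the completely bounded norm. A *length* is a continuous, symmetric, conditionally negative function $\psi:G\to[0,\infty)$ with $\psi(e)=0$.

Let $X$ belong to the extended positive cone of $\mathcal M$. Put $E_r=1_{[0,r)}(X)$, $\Phi(r)=\tau(E_r)$ and $h_t=\lambda(e^{-t\psi})$. The *standard assumptions* of [GJP] consist of

$$0<\Phi(2r)\le 2^D\Phi(r)<\infty\qquad(r>0),\tag{D}$$

$$\|h_t(1-E_r)\|_2^2\lesssim e^{-\beta r^2/t}/\Phi(\sqrt t)\qquad(r\ge0,\ t>0)\tag{G}$$

for some $\beta>0$, together with the symmetry of $X$ and a completely bounded Hardy–Littlewood maximal inequality. The condition $\mathrm{CBPlan}_q^\Phi$ says that
$$\|T_{H(t\psi)}:L_2(\mathcal M)\to\mathcal M\|_{cb}\lesssim\Phi(\sqrt t)^{-1/2}\|H\|_q$$
for all $t>0$ and all $H\ge0$ supported in $[0,1]$.

**Theorem 1** ([GJP, Theorem B]). *Assume (D) and (G). Let $\eta\not\equiv0$ be smooth on $(0,\infty)$, for instance an $\mathcal H_0^\infty$ cut-off, and let $1<p<\infty$. Then*
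$$N_p(m\circ\psi)\lesssim\sup_{t\ge0}\|m(t\,\cdot)\eta\|_{W^{q,s}(\mathbb R_+)}$$
*in each of the following cases:*

1. *$q=2$ and $s>(D+1)/2$;*
2. *$2\le q<\infty$, $s>D/2$, and $\mathrm{CBPlan}_q^\Phi$ holds;*
3. *$q=\infty$ and $s>D/2$.*

As usual, in case 1 and whenever $q=\infty$, we take $m$ to be continuous on $(0,\infty)$.

**Previous proofs.** The only proof I know in this generality is the one in [GJP]. It uses:

- the noncommutative Hardy spaces and $H^\infty$ calculus of [JLX];
- a weighted inequality that controls multipliers by maximal operators;
- complex-time Gaussian bounds, obtained from the Phragmén–Lindelöf theorem as in [DOS];
- interpolation of weighted noncommutative $L_2$ spaces, to gain the last half derivative.

Finite-dimensional cocycles are treated in [JMP1, JMP2]. A short proof for Schur multipliers over $\mathbb R^n$ is given in [GPPR].

**What is new.** Our proof uses none of these four ingredients. It also gives a stronger theorem, in which $X$ does not appear. Put $V(r)=\mu\{\psi\le r^2\}$, and let $\|\cdot\|_{q,s}$ denote the norm of the Besov space $B^s_{q,\infty}(\mathbb R)$.

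**Theorem 2.** *Let $2\le q\le\infty$. Suppose that*

$$V(Rr)\lesssim R^DV(r)<\infty\qquad(r>0,\ R\ge1),\tag{V}$$

$$\|H(t\psi)\|_{L_2(G)}\lesssim V(t^{-1/2})^{1/2}\|H\|_q\qquad(t>0,\ \operatorname{supp}H\subset[0,1]).\tag{P}$$

*Let $0\le\chi\in C_c^\infty(0,\infty)$ and $\kappa>1$ satisfy $\sum_{j\in\mathbb Z}\chi(\kappa^ju)=1$ for $u>0$. Then, for $s>D/2$ and $1<p<\infty$,*
$$N_p(m\circ\psi)\lesssim|m(0)|+\sup_{t>0}\|m(t\,\cdot)\chi\|_{q,s}.$$

For $q=\infty$ we read $\|H\|_\infty$ as $\sup|H|$. Then (P) is trivial, so volume doubling is the only hypothesis.

The proof has two steps. A bounded quotient of lengths is a multiplier (Proposition 3), and a localized smooth symbol is a difference of small lengths (Proposition 4). Both theorems are proved by the end of Section 5. Section 6 is a complement on Theorems A and C of [GJP]. We do not try to optimize the dependence on $p$.

**Credit for ideas.** Step 1 of Proposition 3 is M. Riesz's argument for even exponents [R]. Averaging Hilbert transforms in Gaussian directions goes back to Pisier [P]. Its crossed-product form, and the use of small powers of $\psi$ for Hörmander symbols, come from [JMP2]. Averaging a product of two such transforms and inverting by Krivine's power-series trick appears in [GPPR], in the remark after the proof of Theorem B1 i).

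On $\mathbb R^n$, quotients of lengths are the Lévy multipliers of [BB] when one Lévy *measure* dominates the other. Here it is essential that pointwise domination of the lengths is enough. Proposition 4 rests on a version of Bernstein's theorem on absolutely convergent Fourier series.

## 2. Standard facts

**(F1) Lengths** [BHV, Chapter 2 and Appendix C]. The lengths are the functions $\|b(g)\|^2$, where $b:G\to\mathcal H$ is a continuous cocycle for an orthogonal representation $U$. This means that $b(gh)=b(g)+U_gb(h)$. Lengths form a convex cone, closed under locally uniform limits. If $\varphi$ is continuous and positive definite, then $\varphi(e)-\operatorname{Re}\varphi$ is a length. If $\psi$ is a length, then $e^{-t\psi}$ is positive definite, and $\psi^\alpha$ is a length for $0<\alpha\le1$.

**(F2) Multipliers.** The norm $N_p$ is submultiplicative and log-convex in $1/p$, with $N_2(f)=\|f\|_\infty$ and $N_p=N_{p'}$. Bounds on $N_p$ pass to bounded pointwise limits of sequences. A continuous positive definite $\varphi$ satisfies $N_p(\varphi)\le\varphi(e)$. Letting $t\to\infty$ in $e^{-t\psi}$ therefore gives $N_p(1_{\{\psi=0\}})\le1$.

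**(F3) The Fourier algebra** [E]. For $B\in L_1(\mathcal M)$ put $\widehat B(g)=\tau(B\lambda_g^*)$ and $\|\widehat B\|_A=\|B\|_1$. These functions are continuous. The norm is translation invariant and dominates the supremum norm. Hölder's inequality gives $\|\xi*\zeta\|_A\le\|\xi\|_2\|\zeta\|_2$. Expanding in an orthonormal basis extends this to Hilbert-valued $\xi,\zeta$:

$$\Big\|\,y\mapsto\int_G\langle\xi(yh^{-1}),\zeta(h)\rangle\,dh\,\Big\|_A\le\|\xi\|_2\|\zeta\|_2.\tag{1}$$

**(F4) Smoothness on the line** [T]. For $s>0$ we have $W^{q,s}\subset B^s_{q,\infty}$ and $W^{2,s+1/2}\subset B^s_{\infty,\infty}$. Multiplication by a $C_c^\infty$ function is bounded on $B^s_{q,\infty}$. Every $H\in B^s_{q,\infty}$ is an $L_q$-convergent sum $\sum_{R=1,2,4,\dots}H_R$, where $H_R$ has Fourier support in $[-R,R]$ and $\|H_R\|_q\lesssim R^{-s}\|H\|_{q,s}$. An $L_q$ function with this Fourier support is entire and satisfies Bernstein's inequality $\|H_R'\|_q\le R\|H_R\|_q$.

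## 3. Bounded quotients of lengths are multipliers

We use the convention $0/0=0$.

**Proposition 3.** *If $\psi_1\le\psi_2$ are lengths and $1<p<\infty$, then $N_p(\psi_1/\psi_2)\le C_p$, where $C_p$ depends only on $p$.*

*Proof.* Write $\psi_i=\|b_i\|^2$. Let $U$ be the direct sum of the two representations, acting on $\mathcal H=\mathcal H_1\oplus\mathcal H_2$. Let $(\gamma(\xi))_{\xi\in\mathcal H}$ be the standard Gaussian process, on the probability space $\Omega$ that it generates. Then $G$ acts on random variables by the distribution-preserving automorphisms $\theta_g\gamma(\xi)=\gamma(U_g\xi)$.

We work in the crossed product $\mathcal N=L_\infty(\Omega;\mathbb M_n)\rtimes_\theta G$; see [A, Sections 2–3] for this standard construction. Consider the elements $y=\int a(g)\lambda_g\,dg$ with $a$ bounded, measurable and compactly supported. They form a $*$-algebra, in which $\lambda_g\,c\,\lambda_g^*=\theta_g(c)$ for $c\in L_\infty(\Omega;\mathbb M_n)$. The trace satisfies

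$$\tau(y^*y')=\int_G\mathbb E\operatorname{tr}\big(a(g)^*a'(g)\big)\,dg.\tag{2}$$

Taking expectations of coefficients is the trace-preserving conditional expectation $\mathbb E:\mathcal N\to\mathbb M_n\otimes\mathcal M$, which is contractive on every $L_p$. Let $\mathcal A_0$ be the self-adjoint space of those $y$ whose coefficients vanish on $\{\psi_2=0\}$.

Fix $0<\varepsilon\le1$ and consider the two cocycles $b_\pm=\varepsilon b_1\oplus(\pm b_2)$. Let $P_\pm$ multiply the coefficient $a(g)$ by the indicator of the event $\{\gamma(b_\pm(g))>0\}$.

*Step 1. For even $p$, both $P_\pm$ are $L_p$-bounded on $\mathcal A_0$, with a constant depending only on $p$.*

Let $b$ be either cocycle and $P$ its projection. It suffices to treat $y=y^*\in\mathcal A_0$. Put $z=Py$. The cocycle law gives
$$\gamma(b(g^{-1}))=-\theta_{g^{-1}}\gamma(b(g)),\qquad\gamma(b(gh))=\gamma(b(g))+\theta_g\gamma(b(h)).$$
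By the first identity, $z^*$ is the part of $y$ on which $\gamma(b(g))<0$. Since $\gamma(b(g))\ne0$ almost surely when $\psi_2(g)\ne0$, we have $y=z+z^*$. By the second identity, the coefficients of $z^{p-1}$ are supported where $\gamma(b(g))>0$. So $z^*$ and $z^{p-1}$ are orthogonal by (2), which means that $\tau(z^p)=0$.

Write $2z=y+i\tilde y$ with $\tilde y$ self-adjoint. Expand $\tau((y+i\tilde y)^p)=0$ and apply Hölder's inequality to every term except $(i\tilde y)^p$. This gives
$$\|\tilde y\|_p^p\le(\|y\|_p+\|\tilde y\|_p)^p-\|\tilde y\|_p^p.$$
Hence $\|\tilde y\|_p\le(2^{1/p}-1)^{-1}\|y\|_p$, which bounds $\|z\|_p$.

*Step 2. Averaging.* Put $\rho=\sqrt{\psi_1/\psi_2}\le1$. We have
$$\gamma(b_\pm(g))=\varepsilon\sqrt{\psi_1(g)}\,\gamma_1\pm\sqrt{\psi_2(g)}\,\gamma_2$$
with $(\gamma_1,\gamma_2)$ a standard Gaussian vector in the plane. Both variables are positive exactly when $|\gamma_2|<\varepsilon\rho(g)\gamma_1$. This sector has probability $\pi^{-1}\arctan(\varepsilon\rho(g))$. Therefore
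$$T_{\arctan(\varepsilon\rho)}\,x=\pi\,\mathbb E\,P_+P_-\big(T_{1_{\{\psi_2>0\}}}x\big)$$
for all $x$ as above with nonrandom coefficients. Such $x$ are dense in $L_p(\mathbb M_n\otimes\mathcal M)$ for $2\le p<\infty$. By Step 1 and (F2), $N_p(\arctan(\varepsilon\rho))$ is bounded uniformly in $\varepsilon$ for each even $p$.

*Step 3. Removing the arctangent.* Fix $2\le p<\infty$. Since $N_2(\arctan(\varepsilon\rho))\le\varepsilon$, interpolation between $2$ and an even exponent larger than $p$ gives an $\varepsilon=\varepsilon(p)$ with $N_p(\arctan(\varepsilon\rho))\le1$. The Taylor series of $\tan$ has nonnegative coefficients and converges at $1$. Hence $N_p(\varepsilon\rho)\le\tan1$, and
$$N_p(\psi_1/\psi_2)\le(\varepsilon^{-1}\tan1)^2.$$
Duality covers $p<2$. ∎

## 4. Localized symbols are differences of lengths

**Proposition 4.** *Assume (V) and (P). Let $0<\delta<\min(1,s-D/2)$, and let $I\subset(0,\infty)$ be compact. Let $F$ be real and supported in $I$, with $\|F\|_{q,s}\le1$. For every $t>0$ there are lengths $\psi_\pm$ such that*
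$$F(t\psi)=\psi_--\psi_+\ \text{ a.e.},\qquad\psi_\pm\lesssim\min\big(1,(t\psi)^{\delta/2}\big).$$
*The constant is independent of $F$ and $t$.*

*Proof.* Replacing $\psi$ by $t\psi$ preserves (V) and (P) with the same constants, so we take $t=1$. Write $\psi=\|b\|^2$ and $|g|=\|b(g)\|$. By (P) and (V), every Borel function $H$ satisfies

$$\|e^{-\psi}H(\psi)\|_2\le\sum_{n\ge1}e^{1-n}\|(H1_{[0,n]})(\psi)\|_2\lesssim\sum_{n\ge1}e^{-n}V(\sqrt n)^{1/2}\|H\|_q\lesssim V(1)^{1/2}\|H\|_q.\tag{3}$$

Decompose $e^{2u}F(u)=\sum_RH_R(u)$ as in (F4), with each $H_R$ real. Put $F_R(u)=e^{-2u}H_R(u)$ and $f_R=F_R(\psi)$. We claim that

$$\|f_R\|_A\lesssim R^{D/2-s},\qquad\|f_R(\cdot\,g)-f_R\|_A\lesssim R^{D/2-s}\min(1,R|g|).\tag{4}$$

*Step 1. Taylor's formula.* The cocycle law gives
$$\psi(zh)=\psi(z)+\langle v(z),w(h)\rangle,$$
where $v(z)=(1,-2b(z^{-1}))$ and $w(h)=(\psi(h),b(h))$ lie in $\mathbb R\oplus\mathcal H$. Since $F_R$ is entire,
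$$f_R(zh)=\sum_{k\ge0}\langle\xi_k(z),w(h)^{\otimes k}\rangle,\qquad\xi_k=\frac1{k!}F_R^{(k)}(\psi)\,v^{\otimes k}.$$

We have $F_R^{(k)}=e^{-2u}(\partial-2)^kH_R$, and Bernstein's inequality gives $\|(\partial-2)^kH_R\|_q\lesssim(3R)^kR^{-s}$. Also
$$\|v\|^{2k}=(1+4\psi)^k\le2^kk!\,e^{(1+4\psi)/2}.$$
So (3) yields, uniformly in $k$ and $R$,

$$\|\xi_k\|_2\lesssim V(1)^{1/2}R^{-s}\frac{(5R)^k}{\sqrt{k!}}.\tag{5}$$

*Step 2. Averaging over a small ball.* Let $|g|\le1/R$. Write $yg=(yh^{-1})(hg)$ and average the expansion over $|h|\le1/R$:
$$f_R(yg)=\frac1{V(1/R)}\sum_{k\ge0}\int_{|h|\le1/R}\langle\xi_k(yh^{-1}),w(hg)^{\otimes k}\rangle\,dh.$$
For such $h$, both $w(h)$ and $w(hg)$ have norm at most $6/R$. Since $\|b(hg)-b(h)\|=|g|$, they differ by at most $4|g|$. Thus
$$\|w(hg)^{\otimes k}-w(h)^{\otimes k}\|\le k(6/R)^k\,R|g|.$$

Taking $g=e$ and using (1), (5) and (V), we obtain
$$\|f_R\|_A\lesssim\Big(\frac{V(1)}{V(1/R)}\Big)^{1/2}R^{-s}\sum_{k\ge0}\frac{30^k}{\sqrt{k!}}\lesssim R^{D/2-s}.$$
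The same absolutely convergent bound justifies exchanging the sum and the integral. For $f_R(\cdot\,g)-f_R$, the $k$-th term acquires the extra factor $kR|g|$. This proves (4) when $|g|\le1/R$. For $|g|>1/R$, the second bound in (4) follows from the first.

*Step 3. Positive and negative parts.* By (4), the series $f=\sum_Rf_R$ converges in the Fourier algebra. By (3), $f=F(\psi)$ almost everywhere. Summing (4) and using $\min(1,R|g|)\le(R|g|)^\delta$, we get
$$\|f(\cdot\,g)-f\|_A\lesssim\min(1,|g|^\delta).$$

Write $f=\widehat B$. Since $f$ is real and symmetric, $B$ is self-adjoint. Let $B_\pm$ be its positive and negative parts, and put
$$\psi_\pm(g)=\operatorname{Re}\tau\big(B_\pm(1-\lambda_g^*)\big).$$
These are lengths, because $\widehat{B_\pm}$ are positive definite. The continuous function $f$ vanishes almost everywhere near $e$, so $f(e)=0$ and $\psi_--\psi_+=f$. Finally, $B_\pm$ is, up to sign, a projection times $B$. Hence
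$$\psi_\pm(g)\le\|B(1-\lambda_g^*)\|_1=\|f-f(\cdot\,g)\|_A\lesssim\min(1,|g|^\delta).\qquad∎$$

## 5. Proofs of the theorems

**Proof of Theorem 2.** We may assume that $m$ is real and that the right-hand side is at most $1$. Take $\delta$ as in Proposition 4, and put $\alpha=\delta/4$ and $t_j=\kappa^j$. The functions
$$F_j(u)=m(u/t_j)\chi(u)u^\alpha$$
are supported in $\operatorname{supp}\chi$ and satisfy $\|F_j\|_{q,s}\lesssim1$. Proposition 4 gives $F_j(t_j\psi)=\psi_{j,-}-\psi_{j,+}$. Set
$$\Psi_\pm=\sum_{j\in\mathbb Z}t_j^{-\alpha}\psi_{j,\pm}\lesssim\sum_{j\in\mathbb Z}t_j^{-\alpha}\min\big(1,(t_j\psi)^{2\alpha}\big)\lesssim\psi^\alpha.$$
The series converge locally uniformly, so $\Psi_\pm$ are lengths. Since $\sum_jt_j^{-\alpha}F_j(t_j\psi)=m(\psi)\psi^\alpha$, we have almost everywhere
$$m(\psi)=m(0)1_{\{\psi=0\}}+\frac{\Psi_-}{\psi^\alpha}-\frac{\Psi_+}{\psi^\alpha}.$$
Proposition 3 and (F2) finish the proof. ∎

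**Proof of Theorem 1.** We check the hypotheses of Theorem 2.

*Volume.* Put $r_j=2^j\sqrt t$. By (G), for every $J\ge0$ we have in $L_2$
$$h_t=h_tE_{r_J}+\sum_{j\ge J}h_t(E_{r_{j+1}}-E_{r_j}).$$
Hölder's inequality, (D) and (G) give
$$1=e^{-t\psi(e)}\le\|h_t\|_1\le\Phi(r_J)^{1/2}\|h_t\|_2+C\sum_{j\ge J}2^{jD/2}e^{-\beta4^j/2}.$$
Fix $J$ so that the last term is at most $1/2$. Together with (G) at $r=0$, this shows that

$$\|h_t\|_1\lesssim1,\qquad\|h_t\|_2^2\asymp1/\Phi(\sqrt t).\tag{6}$$

Now $\|h_t\|_2^2=\int e^{-2t\psi}\,d\mu$, so for every $R\ge1$
$$e^{-2}V(1/\sqrt t)\le\|h_t\|_2^2\le V(R/\sqrt t)+e^{-R^2}\|h_{t/2}\|_2^2.$$
By (6) and (D), a large fixed $R$ makes the last term at most $\frac12\|h_t\|_2^2$. Using (D) again, we conclude that $V(r)\asymp1/\Phi(1/r)$. This gives (V).

*Plancherel condition.* Assume $\mathrm{CBPlan}_q^\Phi$. Let $H\ge0$ be bounded and supported in $[0,1]$, and put $f=H(t\psi)\in L_1(G)\cap L_\infty(G)$. By (6),
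$$\|f\|_2^2=\lim_{u\to0}\tau\big(\lambda(f^2)h_u\big)\lesssim\|T_f\lambda(f)\|_\infty\lesssim\Phi(\sqrt t)^{-1/2}\|H\|_q\|f\|_2.$$
This is (P) for such $H$. Taking absolute values and monotone limits gives it for all $H$.

*Cut-offs.* Take $\kappa$ close enough to $1$ that $\chi$ can be supported in an interval where $\eta$ does not vanish. Then $m(t\,\cdot)\chi=(\chi/\eta)\,m(t\,\cdot)\eta$. By (F4), the right-hand side of Theorem 1 dominates that of Theorem 2; the term $t=0$ controls $|m(0)|$. This proves cases 2 and 3. For case 1, use the second embedding in (F4) and apply Theorem 2 with $q=\infty$ and smoothness $s-\frac12>D/2$. ∎

## 6. Complement: Theorems A and C of [GJP]

Nothing above depends on this section. Proposition 3 also removes Hardy spaces and the $H^\infty$ calculus from the other two theorems of [GJP]. The one additional input is the noncommutative Khintchine inequality [LP]: for $2\le p<\infty$ and independent random signs $\epsilon_j$,
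$$\mathbb E\Big\|\sum\epsilon_jx_j\Big\|_p\asymp_p\Big\|\sum|x_j|^2\Big\|_{p/2}^{1/2}+\Big\|\sum|x_j^*|^2\Big\|_{p/2}^{1/2}.$$

Write $B\star x=T_{\widehat B}x$. Let $\psi$ be any length and $\eta\ne0$ an $\mathcal H_0^\infty$ cut-off. Let $m\in L_\infty(G)$ equal a constant $c$ on $\{\psi=0\}$, and put $B_t=\lambda(m\,\eta(t\psi))$. The following is Theorem A in the two-sided form proved in [GJP, Theorem 1.3 and Corollary 1.4].

**Theorem 5.** *Let $2<p<\infty$ and $r=(p/2)'$. Suppose that each of the families $B_t$ and $B_t^*$ has a factorization $\Sigma_tM_t$ into elements of $L_2(\mathcal M)$, with $\|\Sigma_t\|_2\le K$. Suppose in each case that the transposes $\mathcal R_t'$ of the maps $\mathcal R_tx=|M_t|^2\star x$ satisfy a maximal inequality: for $0\le v\in L_r$ there is a $v'$ with $\mathcal R_t'v\le v'$ for all $t$ and $\|v'\|_r\le L\|v\|_r$. Then*
$$\|T_m\|_{p\to p}\lesssim_{p,\eta}|c|+K\sqrt L.$$
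*The same implication holds at every matrix level.*

*Proof.* Let $x=\int x_g\,dg$, where $x_g=a(g)\otimes\lambda_g$ with $a$ bounded and compactly supported. Put $\xi(g)=M_t\lambda_g^*\in L_2(\mathcal M)$. With $\langle y,y'\rangle=\tau(y^*y')$, we have
$$\widehat{B_t}(g)=\langle\Sigma_t^*,\xi(g)\rangle,\qquad\langle\xi(g),\xi(h)\rangle=\widehat{|M_t|^2}(g^{-1}h).$$
So for every $\zeta\in\mathbb C^n\otimes L_2(G)$,
$$\|(B_t\star x)\zeta\|^2\le K^2\Big\|\int\xi(g)\otimes x_g\zeta\,dg\Big\|^2=K^2\langle\zeta,\mathcal R_t(|x|^2)\zeta\rangle.$$
For finitely many such elements $x_j$, it follows that $\tau(v\sum|B_{t_j}\star x_j|^2)\le K^2\tau(v'\sum|x_j|^2)$. The same holds for adjoints, since $(B\star x)^*=B^*\star x^*$. Duality and Khintchine's inequality give

$$\mathbb E\Big\|\sum\epsilon_jB_{t_j}\star x_j\Big\|_p\lesssim K\sqrt L\;\mathbb E\Big\|\sum\epsilon_jx_j\Big\|_p.\tag{7}$$

Put $\phi(z)=(1-e^{-z})/\sqrt z$. Choose $\omega>0$ with
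$$c_0=\int_0^\infty\eta(z)\phi(\omega z)^2\,\frac{dz}z\ne0.$$
This is possible because the Mellin transform of $\eta$ is continuous, that of $\phi^2$ is real analytic, and neither vanishes identically.

Fix $u\in[1,2]$, and put $t_j=2^ju$ and $\Delta_j=T_{\phi(\omega t_j\psi)}$. Any finite sum of the symbols $\phi(\omega t_j\psi)$ over distinct $j$ is a length divided by $\sqrt\psi$, and is bounded by an absolute constant. By Proposition 3, all finite sums $\sum\epsilon_j\Delta_j$ are uniformly completely bounded on $L_p$. Thus (7) gives
$$\Big\|\sum_j\Delta_j(B_{t_j}\star\Delta_jx)\Big\|_p=\Big\|\mathbb E\Big(\sum_i\epsilon_i\Delta_i\Big)\sum_j\epsilon_jB_{t_j}\star\Delta_jx\Big\|_p\lesssim K\sqrt L\,\|x\|_p.$$
Integrate against $du/u$ and let the index set increase to $\mathbb Z$. The symbols converge boundedly to $c_0\,m1_{\{\psi>0\}}$, and (F2) concludes the proof. ∎

**Theorem C.** Here $A_1,A_2$ generate left and right invariant submarkovian semigroups on $G$, with symbols defined by $\lambda(A_1f)=\lambda(f)\widehat A_1$ and $\lambda(A_2f)=\widehat A_2\lambda(f)$. By definition of co-growth, the hypothesis $s_i>\frac12\operatorname{cogrowth}(\widehat A_i)$ gives $Q_i=(1+\widehat A_i)^{-s_i/2}\in L_2(\mathcal M)$. Put $f_{t,i}=(1+A_i)^{s_i/2}(m\,\eta(t\psi))$. Then
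$$B_t=\lambda(f_{t,1})Q_1,\qquad B_t^*=\lambda(f_{t,2})^*Q_2.$$
Since $Q_i$ does not depend on $t$, the maximal inequality holds at every matrix level with $L=\max_i\|Q_i\|_2^2$. Theorem 5, duality and interpolation give Theorem C:
$$N_p(m)\lesssim|c|+\sup_t\max_i\|f_{t,i}\|_2\qquad(1<p<\infty).$$

**Remark.** The introduction of [GJP] states Theorem A with a factorization of $B_t$ only. The factorization of $B_t^*$ cannot be dropped.

Let $\ell$ be prime and $\mathcal M=\ell_\infty(\mathbb F_\ell^2)\rtimes\mathbb Z$, where the generator $S$ implements $(y,z)\mapsto(y,z+y)$. This is a group algebra. Let $\psi$ be the square of the $\mathbb Z$-coordinate. Put
$$M=\sqrt\ell\,1_{\{z=0\}},\qquad k_j=j+2^j\ell,\qquad B=\sum_{j=1}^\ell S^{k_j}M^2,\qquad m=\widehat B.$$
Then $B_t=\Sigma_tM$ with $\|\Sigma_t\|_2^2=\sum_j|\eta(tk_j^2)|^2\lesssim1$. The operator $M$ is positive and symmetric. The map $M^2\star$ is the conditional expectation onto functions of $z$, so $L=1$.

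The element $x=\sum_jS^{k_j}1_{\{z=-j,\ y\ne1\}}$ is a partial isometry, because the sheared lines $\{z=j(y-1)\}$ meet only at $(1,0)$. So $\|x\|_p\le1$. However, $T_mx=(1-1/\ell)\sum_jS^{k_j}1_{\{z=-j\}}$. Evaluating $(T_mx)(T_mx)^*$ at $(1,0)$ gives
$$\|T_mx\|_p\ge(1-1/\ell)\,\ell^{1/2-2/p},$$
which is unbounded in $\ell$ when $p>4$.
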